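# Sling effect and the collision rate of small droplets in time-correlated flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the small-Stokes-number laws for the frequency of sling events, the rate of sling collisions and the distribution of impact speeds. The laws are proved for equal droplets in a class of smooth three-dimensional Gaussian flows with any finite correlation time, and in intermittent mixtures of such flows. For droplets of realistic radius $a$, sling collisions are exponentially rarer than sling events. The reason is that a collision needs a strain larger by the factor $1+\pi^2/\ln^2(\eta/2a)$, where $\eta$ is the viscous scale.

---

The collision rate of equal droplets of radius $a$ in turbulent air is commonly written as

$$K_{tot}=K_{cont}+K_{sling},\qquad K_{sling}\simeq J\,N_{sling}.\tag{1}$$

The first term is due to local velocity gradients (Saffman and Turner 1956). The second comes from droplets that have detached from the air and meet almost ballistically (Falkovich et al 2002). Here $J$ is the frequency of sling events, or caustics, at which the droplet velocity gradient blows up, and $N_{sling}$ is the number of collisions per event at unit concentration. Our concern is the limit of small Stokes number $St=\lambda\tau$, where $\tau$ is the droplet response time and $\lambda^2=\langle\partial_ju_i\,\partial_ju_i\rangle$.

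Much more is known about $J$ than about $N_{sling}$. Falkovich and Pumir (2007) measured $J$ in simulations of turbulence and fitted it by $\exp(-A/St)$ times powers of $St$. In one dimension, blow-ups are the zeros of a Schrödinger wave function (Derevyanko et al 2007). Bätge et al (2023) argued that this reduction also applies in turbulence, and obtained a criterion from a parabolic approximation to the strain history. Meibohm et al (2023, 2024) treated the gradient seen by a droplet as a prescribed, slowly varying Gaussian process. They found that the optimal fluctuation is an axisymmetric compression at rate $1/4\tau$, which gives $\ln J\simeq-15/(32St^2)$.

For the collision rate itself, Falkovich and Pumir (2007) estimated that $N_{sling}$ is proportional to $(2a)^2\tau\,\delta v$, with $\delta v\sim\eta St^{1/2}/\tau$. Wilkinson et al (2006) also took $K_{sling}$ proportional to $J$, and Bätge et al (2023) used an estimate of this kind to extrapolate to clouds. Simulations confirm that the sling term is important (Voßkuhle et al 2014). The matching theory of Gustavsson and Mehlig (2014) gives its dependence on $a$ as $a\to0$, but leaves the $St$-dependent coefficient undetermined. In a time-correlated flow, that coefficient was found numerically to deviate from $J$ (Gustavsson and Mehlig 2016). We know of no derivation of the small-$St$ law for $K_{sling}$ in such a flow.

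Here we obtain both rates from the equation of motion, with no assumption on how the droplets sample the flow. Lengths are measured in units of $\eta$ and the time $t$ in units of $1/\lambda$, so that

$$St\,\ddot{\mathbf x}+\dot{\mathbf x}=\mathbf u(\mathbf x,t)+St\,\mathbf g .\tag{2}$$

Droplets are released at rest at $t=0$ with uniform concentration, and are labelled by their initial positions $\mathbf q$. The air velocity is a stationary, homogeneous, incompressible Gaussian field with zero mean and infinitely smooth covariance

$$\langle u_i(\mathbf r,t)u_j(0,0)\rangle=\chi(t)\Big[\Big(f+\frac r2f'\Big)\delta_{ij}-\frac{r_ir_j}{2r}f'\Big].\tag{3}$$

Our units give $f''(0)=-1/15$. We assume that $\chi\ge0$, that $\chi(t)$ and $f(r)$ vanish at infinity, and that $f'<0$ for $r>0$. At large $r$ we assume that $-f''/f'$ lies between two positive multiples of $r^\beta$, for some $\beta\ge0$. The Kubo number is defined by $\chi=1-t^2/(2Ku^2)+O(t^4)$. An example is the flow of Kraichnan (1970), with $f=e^{-r^2/2}/15$ and $\chi=e^{-t^2/2Ku^2}$.

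The rates refer to the unit time interval that ends at $t_1\ge1$. Let $J$ be the probability that $\det(\partial\mathbf x/\partial\mathbf q)$ vanishes in this interval for a given droplet. Let $K(w)$ be the integral over $\mathbf q$ of the probability that droplets $0$ and $\mathbf q$ first touch in this interval, with normal impact speed at least $w\eta/\tau$. A sling collision is one whose effective velocity gradient exceeds $1/\tau$, so that the two centres could close the remaining distance by inertia alone. Thus $K_{sling}=K(2a)$.

To state the result, put

$$\Lambda=\ln\frac1w,\qquad\omega=\frac{St}{2\sqrt2\,Ku},$$

and let $E(\Lambda)=E(\Lambda,\omega)$ be the lowest eigenvalue of $-d^2/ds^2+\omega^2s^2$ on $(-\Lambda,\Lambda)$ with zero boundary values.

*Fix the flow, the gravity $\mathbf g$ and a number $0\le\mu<1$. Let $St\to0$ and $w\to0$, with $t_1\le St^{-\mu}$, $2a\le w$ and $St\ln a\to0$. Then*

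$$\ln J=-\frac{15}{32\,St^2}-\frac{15+o(1)}{8\sqrt2\,Ku\,St},\tag{4}$$

$$\ln K(w)=-\frac{15}{32\,St^2}\Big[1+\big(8+o(1)\big)E(\Lambda)\Big].\tag{5}$$

One has $E\simeq\omega$ when $St\Lambda^2\to\infty$, and $E\simeq\pi^2/4\Lambda^2$ when $St\Lambda^2\to0$. Water droplets in air have $2a\approx0.15\,St^{1/2}$ and belong to the second regime. There (4) and (5) give

$$\ln\frac{K_{sling}}{J}=-\frac{15\pi^2+o(1)}{16\,St^2\ln^2(2a)}.\tag{6}$$

The number of sling collisions per event is therefore smaller than every power of $St$ and $a$. For water droplets, the same law holds if sling collisions are defined by the speed $\delta v$ of Falkovich and Pumir, that is, by $w=St^{1/2}$.

The mechanism can be seen from an inequality that holds in any flow. From now on $\epsilon=St$ and $\mathbf U=\epsilon\mathbf u$. A prime on a function of time denotes the derivative with respect to $s=(t-t_*)/\epsilon$, where $t_*$ will be chosen later. Equation (2) becomes $\mathbf x''+\mathbf x'=\mathbf U+\epsilon^2\mathbf g$. The compression rate along a unit vector $\mathbf e$ is

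$$F(p)=-e_ie_j\,\partial_jU_i(\mathbf x,t),\qquad p=(\mathbf x,t,\pm\mathbf e).$$

For two droplets with separation $\mathbf r$, put $D=|\mathbf r|$, $v=-D'$ and $\alpha=v/D$. Let $\bar F$ be the average of $F$ over the segment joining them, with $\mathbf e=\mathbf r/D$. Since $D''\ge\mathbf e\cdot\mathbf r''$,

$$v'\le\bar FD-v,\qquad\alpha'\le\alpha^2-\alpha+\bar F .\tag{7}$$

This also holds for an infinitesimal separation, up to its first zero. Initially $\alpha=0$. A sling collision requires $\alpha\ge1$, and a sling event requires $\alpha\to\infty$ for some infinitesimal separation. If $\bar F\le1/4$ throughout, then $\alpha<1/2$ and neither can occur.

*Suppose that $\bar FD\le\min(mD,u_0)$ throughout, with $1/4<m\le1$, and put $\kappa=\sqrt{4m-1}$. Then every sling collision has*

$$2a\le v\le\frac{u_0}{\sqrt m}\exp\Big(-\frac{\pi-3\arctan\kappa}{\kappa}\Big).\tag{8}$$

Indeed, (7) gives $v\le u_0$. Hence $D\le u_0/m$ at the last time before contact when $\alpha=m$. Put $I(\alpha)=\int_m^\alpha x\,dx/(x^2-x+m)$. By (7), $\ln D+I(\alpha)$ does not increase after that time, so $v\le(u_0/m)\alpha e^{-I(\alpha)}$. The right side decreases for $\alpha\ge m$, and its value at $\alpha=1$ is (8).

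The bound is sharp. It is approached by a head-on pair of suitable radius, released far apart, for which $\bar FD=\min(mD,u_0)$. It shows that a speed $e^{-\Lambda}$ requires $\kappa\simeq\pi/\Lambda$, that is, $4m\simeq1+\pi^2/\Lambda^2$. The same exponentially small overshoot is known in the impaction of particles on a solid obstacle (Vallée et al 2018; Turner and Sear 2023).

We shall deduce (4) and (5) from two bounds. Fix a small $\delta>0$ and put

$$E_1=(1-3\delta)E(\Lambda),\qquad L=(1-\delta)\min(\Lambda,\ \delta^{-1}\omega^{-1/2}).$$

The letters $C,c$ denote positive constants, independent of $\epsilon$, $a$ and $w$, which may change from line to line. For $t_1\le C/\epsilon$, small $\epsilon$ and large $\Lambda$, we claim that

$$\ln K\le-\frac{15}{2\epsilon^2}\Big[\frac14+E_1\Big]^2+C\ln\frac1\epsilon,\tag{9}$$

$$\ln K\ge-\frac{15}{2\epsilon^2}\Big[\frac14+(1+\delta)E(L)\Big]^2-t_1\epsilon^{-o(1)}-C\Big(\epsilon^{-1/2}+\ln\frac1a\Big).\tag{10}$$

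The same bounds hold for $J$, with $\Lambda=\infty$, $E(\infty)=\omega$ and no term in $a$.

The eigenvalue $E$ decreases with $\Lambda$, increases with $\omega$ and obeys

$$E(\Lambda/x,\ x^2\omega)=x^2E(\Lambda,\omega).\tag{11}$$

Together with $E\simeq\omega$ for large $\omega\Lambda^2$, this gives $E(L)/E(\Lambda)\to1$ uniformly as $\delta\to0$. Under the conditions of the main statement, $\omega\le E\to0$ and the remainders in (9) and (10) are $o(1/\epsilon)=o(E/\epsilon^2)$. Expanding the squares and then letting $\delta\to0$ yields (4) and (5).

The proofs use three standard facts about Gaussian fields (Bogachev 1998). First, the $C^j$ norm of a smooth field on a unit cell exceeds $x$ with probability at most $Ce^{-cx^2}$. Second, translating a symmetric convex set of fields cannot increase its probability (Anderson's inequality). Third, translating a symmetric set by a field of Cameron–Martin norm $x$ multiplies its probability by at least $e^{-x^2/2}$.

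We also need the correlation coefficient $R(p,p_0)$ of $F$, whose variance is $\epsilon^2/15$. The covariance (3) is integrable in space, so the flow has a spectral density and $R\to0$ at large separations. Up to a constant, $F$ is obtained from $\mathbf U$ by the Fourier multiplier $(\mathbf k\cdot\mathbf e)\,\mathbf e_\perp e^{i\mathbf k\cdot\mathbf x}$, where $\mathbf e_\perp$ is the part of $\mathbf e$ normal to $\mathbf k$. These multipliers are analytic in $\mathbf k\ne0$ and are different for different $(\mathbf x,\pm\mathbf e)$. Their five first derivatives in $(\mathbf x,\mathbf e)$ are linearly independent over the reals.

It follows that $R$ has a nondegenerate maximum at $p=p_0$, and is bounded away from $1$ outside any neighbourhood of that point. The time entry of its Hessian there is $-1/Ku^2$, and the mixed entries involving time vanish.

*We first prove the upper bound (9).* It will hold for events anywhere in $[0,t_1]$, and gravity will enter only through the bound $\epsilon gt_1\le C$ on the settling distance.

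Let $\Xi$ be the supremum of $|\mathbf u|(1+|\mathbf x|)^{-1/2}$ over all space and $0\le t\le t_1$. Summing over unit cells gives $P(\Xi>x)\le C(1+t_1)e^{-cx^2}$. A droplet's velocity is a weighted average of past values of the right side of (2), with total weight at most one. Its largest displacement $\Delta$ thus obeys $\Delta\le t_1\Xi(1+|\mathbf q|+\Delta)^{1/2}+C$, whence

$$\Delta\le|\mathbf q|/4+C(1+t_1\Xi)^2 .\tag{12}$$

So droplet $0$ and all its collision partners start and remain in a ball of radius $C(1+t_1\Xi)^2$. Flows with $\Xi>\epsilon^{-2}$ contribute at most $\exp(-c\epsilon^{-4})$ to $J$ and $K$. For the other flows the radius is below $\epsilon^{-7}$. The volume of this ball is a power of $1/\epsilon$, so it suffices to bound the probability that any event at all takes place inside it.

Let $\Omega$ be the set of points $p$ with $\mathbf x$ in this ball and $0\le t\le t_1$. Cover its unit neighbourhood $\Omega^+$ by a net of mesh $\epsilon^3$, with at most $\epsilon^{-C}$ points. We discard three sets of flows:

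- Flows in which $|\nabla_pF|>1/\epsilon$ somewhere in $\Omega^+$. Their probability is at most $\exp(-c\epsilon^{-4})$.
- Flows in which $F>1/4+E_1-\epsilon^2$ at a net point. The logarithm of their probability is bounded by the right side of (9).
- Flows with a net point $p_0$ such that $F(p_0)\ge1/4-\epsilon^2$ and the residual $F-F(p_0)R(\cdot,p_0)$ has $C^2(\Omega^+)$ norm above a small constant $\delta_1$. The residual is independent of $F(p_0)$, so their probability is at most $\epsilon^{-C}\exp[-(15/32+c\delta_1^2)/\epsilon^2]$. This is negligible because $E_1\to0$.

We show that no event occurs in the remaining flows. In these, $F\le1/4+E_1$ on $\Omega^+$. By (7) we may assume that $F$ reaches $1/4$ in $\Omega$. Then $F$ is $C^2$-close to $R(\cdot,p_0)/4$ for an adjacent net point $p_0$.

Choose a sufficiently small ball around $p_0$, of radius at most $1/8$, and then choose $\delta_1$ sufficiently small. Outside the ball $F\le1/4-c_1$ for a constant $c_1>0$. Inside it, the Hessian of $F$ is at most $(1-\delta)/4$ times that of $R$ at $p_0$. Let $t_*$ be the time at which $F$ has its maximum in the ball. Fix $b\le\delta/4$ with $b^2\le c_1/2$, and put $\omega_1=(1-\delta)\omega$. Taylor's formula at the maximum shows that $V=1/4-\bar F$ satisfies

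$$V\ge W-E_1,\quad W=\min(\omega_1^2s^2,\ b^2/4);\qquad V>b^2\ \text{ if }D\ge1 .\tag{13}$$

The last statement holds because at least three quarters of such a segment lie outside the ball.

Put $\rho=e^{s/2}D$ and $\zeta=\rho'/\rho=1/2-\alpha$. Then (7) reads $\rho''\ge V\rho$, or $\zeta'\ge V-\zeta^2$. An event requires $\zeta$ to fall from $1/2$ to $-1/2$ or lower. Let $s_b$ be the last time before the event when $\zeta=-b$, and $s_a$ the last time before $s_b$ when $\zeta=b$.

For a collision counted in $K(w)$, the interval $[s_a,s_b]$ cannot be long. At $s_a$ we have $\zeta'\le0$, so $V\le b^2$ and $D(s_a)<1$. After $s_b$ we have $\alpha>1/2>\bar F$, so $v$ decreases, and therefore $w\le v(s_b)\le D(s_b)$. In between, $\ln D$ decreases at a rate of at least $1/2-b$. Hence $s_b-s_a\le2\Lambda/(1-2b)$. For a sling event $\Lambda=\infty$, and no restriction on the length is needed.

Multiplying $\rho''\ge V\rho$ by $\rho$ and integrating gives

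$$\int_{s_a}^{s_b}\big[\rho'^2+(W-E_1)\rho^2\big]ds+b\rho^2(s_a)+b\rho^2(s_b)\le0 .$$

Continue $\rho$ linearly to zero over a length $2/b$ on each side. Each added piece contributes at most $b/2+b/6<b$ times the end value of $\rho^2$. We obtain a function $\psi$, supported in an interval of half-length at most $\Lambda/(1-\delta)$, with

$$\int(\psi'^2+W\psi^2)\,ds\le E_1\int\psi^2ds .\tag{14}$$

Split $\psi$ into $\psi\cos\vartheta$ and $\psi\sin\vartheta$, where $\vartheta$ rises linearly from $0$ to $\pi/2$ as $\omega_1|s|$ goes from $b/4$ to $b/2$. The sum of their energies exceeds the left side of (14) by at most $C\omega^2\int\psi^2ds$. On the support of the second function $W\ge b^2/16>E$. On the support of the first $W=\omega_1^2s^2$. By symmetric rearrangement and (11), its Rayleigh quotient is at least

$$E\big(\Lambda/(1-\delta),\omega_1\big)\ge(1-\delta)^2E(\Lambda).$$

Thus (14) implies $(1-\delta)^2E-C\omega^2\le(1-3\delta)E$. This is false for small $\epsilon$, since $E\ge\omega$. The contradiction proves (9) for both $K$ and $J$.

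*We now prove the lower bound (10).* A large strain is not enough by itself, since it ejects droplets within a few response times. We must find droplets that reach the strain maximum and stay near it long enough.

Put $m=1/4+(1+\delta)E(L)$ and $t_*=t_1-1/2$. The release time is then $s_0=-t_*/\epsilon$, with $|s_0|\le C\epsilon^{-2}$. Since $\omega L^2\le\delta^{-2}$, we have $cL^{-2}\le E(L)\le CL^{-2}$ and $L\le C\epsilon^{-1/2}$.

Let $\mathbf h$ be the conditional mean of $\mathbf U$ given $F(0,t_*,\hat{\mathbf z})=m$, with $\hat{\mathbf z}$ vertical. Its squared Cameron–Martin norm is $15m^2/\epsilon^2$. By (3), on the vertical axis

$$\mathbf h=-\gamma(s)\phi(z)\hat{\mathbf z},\qquad\nabla\mathbf h=\mathrm{diag}(k/2,\,k/2,\,-k),\tag{15}$$

where $\gamma=m\chi(\epsilon s)$, $\phi$ is the odd function $-15f'$, and $k=\gamma\phi'(z)$. The function $\phi'=1+O(z^2)$ is a value of $R$. Hence $|\phi'|\le1$, and $\phi'\le1-c$ for $|z|\ge1$.

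Let $Q$ be the box $|x_i|\le\ln^2\epsilon$, $0\le t\le t_1$. We consider the flows with $\|\mathbf U-\mathbf h\|_{C^1(Q)}\le\epsilon^N$, where $N$ is a large constant. Their probability $P_N$ satisfies

$$\ln P_N\ge-\frac{15m^2}{2\epsilon^2}-t_1\epsilon^{-o(1)} .\tag{16}$$

To see this, fix $j\ge2$. With probability at least $1/2$, $\mathbf U$ lies in the unit ball of $C^j(Q)$. That ball is covered by $\exp(C|Q|\epsilon^{-4N/(j-1)})$ balls of radius $\epsilon^N$ in $C^1(Q)$ (Kolmogorov and Tikhomirov 1959). By Anderson's inequality, the ball centred at zero is at least as probable as any of them. Translating it by $\mathbf h$ gives (16), since $j$ is arbitrary. The rest of the argument is deterministic.

We shall use two properties of the linear equation $\xi''+\xi'+k(s)\xi=0$. Write $k_\pm=\max(\pm k,0)$. First, $H=(\xi+\xi')^2+\xi'^2$ obeys

$$H'=-2k(\xi+\xi')^2-2(1-k)\xi'^2 .\tag{17}$$

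For $k\le1$, therefore, $\sqrt H$ grows by a factor of at most $\exp\int k_-ds$, and it decays exponentially while $k$ is near $1/4$. For a matrix coefficient, the same computation bounds the growth by $\exp(C\int|k|ds)$.

Second, let $k\le1/4$, and let $B$ be the solution with $B(s_0)=1$ and $B'(s_0)=0$. Then $\alpha=-B'/B$ obeys $\alpha'=\alpha^2-\alpha+k$. Hence $\alpha<1/2$ and $\alpha_+'\le k_+-\alpha_+/2$. For $s\le\tilde s$ this gives

$$0<\frac{B(s)}{B(\tilde s)}\le\min\Big\{e^{(\tilde s-s)/2},\ \exp\Big(2\int_{s_0}^{\tilde s}k_+\Big)\Big\}.\tag{18}$$

We begin with two reference droplets on the axis of the flow $\mathbf h$, one above the origin and one below. Write their positions as $\pm Z_\pm\hat{\mathbf z}$. Each $Z=Z_\pm$ obeys

$$Z''+Z'=-\gamma\phi(Z)\mp\epsilon^2g,\qquad Z(s_0)=q,\quad Z'(s_0)=0 .\tag{19}$$

The speeds are bounded, and gravity contributes a displacement of at most $C$ over the whole history. Put $s_e=-L-C_0\ln L$, with $C_0$ to be fixed below. By continuity we can choose $q\ge1$, separately for each droplet, so that the minimum of $Z$ on $[s_0,s_e]$ equals $1$. Then $1\le Z\le q+C$ on this interval, and $Z(s_e)\le C$.

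Our assumption on $f$ gives $\phi\le C\exp(-cZ^{1+\beta})$ and $|\phi'|\le CZ^\beta\phi$ for $Z\ge1$. If $q\ge2$, the droplet travels from $q$ to $q/2$ in a time at most $C\epsilon^{-2}$. Hence $q/2\le C\epsilon^{-2}\exp(-cq^{1+\beta})+C$, and so $q^{1+\beta}\le C\ln(1/\epsilon)$. Integrating (19) over $[s_0,s_e]$ gives $\int\gamma\phi\,ds\le q+C$. Therefore

$$\int_{s_0}^{s_e}|k|\,ds\le C\ln(1/\epsilon).\tag{20}$$

On $[s_e,L]$ we have $\gamma=1/4+O(L^{-2})$, so (19) is a small perturbation of $Z''+Z'+\phi(Z)/4=0$. The orbits of this equation are bounded, because $Z'$ is bounded and $|Z+Z'|$ decreases when it is large. Their energy decreases, so they all tend to the only equilibrium, $Z=0$. Each reference droplet thus enters a small neighbourhood of that equilibrium within a bounded time. There (17) gives $|Z|\le C(e^{-c(s-s_e)}+\epsilon^2)$.

We fix $C_0$ so that $|Z|\le CL^{-2}$ on $[-L,L]$. On that interval

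$$1/4-k=\omega^2s^2-(1+\delta)E(L)+O(L^{-4}).\tag{21}$$

In particular $k>0$ there, and $\int_{s_0}^Lk_-ds\le C\ln(1/\epsilon)$.

The reference paths are unstable in the transverse directions. To find nearby paths in the actual flow, we impose the transverse condition at a final time $s_1\in[s_e,L]$. Along either reference path, consider

$$\boldsymbol\xi''+\boldsymbol\xi'-(\nabla\mathbf h)\boldsymbol\xi=\mathbf G,\qquad\boldsymbol\xi'(s_0)=0,\quad\xi_z(s_0)=0,\quad\boldsymbol\xi_\perp(s_1)=0 .\tag{22}$$

The axial component is controlled by (17). The transverse component is

$$\boldsymbol\xi_\perp(s)=-\int_s^{s_1}d\tilde s\,\frac{B(s)}{B(\tilde s)}\int_{s_0}^{\tilde s}d\hat s\;e^{\hat s-\tilde s}\frac{B(\hat s)}{B(\tilde s)}\,\mathbf G_\perp(\hat s),$$

where $B$ corresponds to the coefficient $-k/2$. By (18), the outer ratio is at most $\epsilon^{-C}$ and the inner kernel is at most $e^{(\hat s-\tilde s)/2}$. Thus $\|\boldsymbol\xi\|_{C^1}\le\epsilon^{-n}\sup|\mathbf G|$, with $n$ independent of $N$.

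The deviation of a true path from a reference path $\mathbf x_0$ satisfies the differential equation in (22) with

$$\mathbf G=\mathbf U(\mathbf x_0+\boldsymbol\xi)-\mathbf h(\mathbf x_0)-(\nabla\mathbf h)\boldsymbol\xi .$$

This source is $O(\epsilon^N+|\boldsymbol\xi|^2)$, and its Lipschitz constant is $O(\epsilon^N+|\boldsymbol\xi|)$. For $N>2n$, the contraction principle gives a solution of size $O(\theta)$, where $\theta=\epsilon^{N-n}$. The solution depends continuously on $s_1$. We have found two droplets, released at rest in the actual flow, which both lie exactly on the axis at time $s_1$.

We next choose $s_1$ so that their centres meet. Their separation obeys

$$\mathbf r''+\mathbf r'=\big[\mathrm{diag}(\bar k/2,\,\bar k/2,\,-\bar k)+O(\theta)\big]\mathbf r,\qquad\mathbf r_\perp(s_1)=0,\tag{23}$$

where $\bar k$ is the average of $\gamma\phi'$ between the reference droplets. It also satisfies (21). The reference separation is $r_0=Z_++Z_-$. Put $\mathbf y=e^{(s-s_e)/2}\mathbf r$ and $y_0=e^{(s-s_e)/2}r_0$, so that

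$$y_0''=(1/4-\bar k)\,y_0,\qquad1\le y_0(s_e)\le C,\quad|y_0'(s_e)|\le C .\tag{24}$$

The coefficient in (24) is bounded on $[s_e,-L]$, an interval of length $C_0\ln L$. On $[-L,L]$ it is $O(L^{-2})$, so $|y_0|/L+|y_0'|$ changes there by a bounded factor. The propagator of (24) and its inverse are therefore bounded by $L^C$ on $[s_e,L]$.

By (11), $E(L-1)\le E(L)L^2/(L-1)^2$. Equation (21) and Sturm's comparison theorem then show that $y_0$ vanishes somewhere in $(-L+1,L-1)$. Let $s_c$ be its first zero after $s_e$. We have $|y_0|+|y_0'|\ge L^{-C}$ and $|y_0''|\le|y_0|$, so $y_0$ can be much smaller than its derivative only near a zero. Hence, for a small constant $c_2>0$,

$$y_0\ge L^{-C}\ \text{ on }[s_e,s_c-c_2],\qquad y_0'\le-L^{-C}\ \text{ on }[s_c-c_2,s_c+c_2].\tag{25}$$

On $[s_e,s_1]$ the transverse part obeys $\mathbf y_\perp''=(1/4+\bar k/2)\mathbf y_\perp+O(\theta|\mathbf y|)$. The coefficient exceeds $1/10$, and the end values are $O(\theta)$ and $0$. The maximum principle gives $\sup|\mathbf y_\perp|\le C\theta(1+\sup|\mathbf y|)$. For the axial part, variation of constants gives $\|y_z-y_0\|_{C^1}\le L^C\theta(1+\sup|\mathbf y|)$.

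The exponents here do not depend on $N$. For large $N$, these estimates imply that $\sup|\mathbf y|\le L^C$ and that both errors are much smaller than the bounds in (25). The continuous function $s_1\mapsto y_z(s_1)$ therefore changes sign on $[s_c-c_2,s_c+c_2]$. We take $s_1$ at its zero, so that $\mathbf r(s_1)=0$. With $v_0=e^{-L}L^{-C}$, (25) gives

$$|\mathbf r'(s_1)|\ge v_0,\qquad|\mathbf r(s)|\ge v_0\min(1,\,s_1-s)\quad\text{for }s_0\le s\le s_1 .\tag{26}$$

Before $s_e$ the second inequality is immediate, since $r_0\ge2$ there. Because $L\le(1-\delta)\Lambda$, we have $v_0/w\to\infty$, and hence $v_0/a\to\infty$.

It remains to count the pairs. By (17) and (20), a small change of label is amplified by at most $\epsilon^{-C}e^{CL}$. Moving each label by up to $\ell=a\theta\epsilon^Ce^{-CL}$ therefore changes $\mathbf r$ and $\mathbf r'$ by less than $a/5$.

By (26), every such pair first touches within a time $3a/v_0=o(1)$ before $s_1$. During this time the relative velocity is constant up to a relative error $o(1)$, because $|\mathbf r''|\le|\mathbf r'|+C|\mathbf r|$. The relative path ends within $a/5$ of the origin, so the normal impact speed exceeds $v_0/2>w$.

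These pairs of labels fill a six-dimensional volume $c\ell^6$. By homogeneity, the mean volume of the counted pairs whose first label lies in the spatial box equals $K$ times the volume of that box. Thus $K\ge cP_N\ell^6/\ln^6(1/\epsilon)$, and (16) gives (10).

For $J$, take the upper droplet constructed with $s_1=L$. All droplets whose labels are within $\ell=\theta\epsilon^Ce^{-CL}$ of its label remain within $O(\theta)$ of the reference path. We show that each of them undergoes a sling event.

Let $r_0$ now solve $r_0''+r_0'+kr_0=0$ with $r_0'(s_0)=0$. On $[s_0,s_e]$ we have $Z\ge1$, so $k\le m(1-c)<1/4$. By (17), (18) and (20), we may normalize $r_0(s_e)=1$, and then $|r_0'(s_e)|\le C$ and $\sup|r_0|\le\epsilon^{-C}$. Along the true path, iteration of (22) gives an infinitesimal separation $\mathbf r=r_0\hat{\mathbf z}+O(\epsilon^{-C}\theta)$ with $\mathbf r'(s_0)=0$ and $\mathbf r_\perp(s_1)=0$.

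The argument following (23) now applies with $\bar k=k$, after increasing $N$. It yields a time $s_1$ with $\mathbf r(s_1)=0$, so $\partial\mathbf x/\partial\mathbf q$ is singular at that time. Hence $J\ge cP_N\ell^3/\ln^6(1/\epsilon)$. This completes the proof of (10), and so of (4) and (5).

Gradients in turbulence have heavier tails than Gaussian ones. Meibohm et al (2024) showed that a random amplitude can change the exponent of $J$ from $St^{-2}$ to $St^{-1}$. Our bounds give the collision rate in such a flow as well. Replace $\mathbf u$ by $\sqrt X\,\mathbf u(\mathbf x,\sqrt Xt)$, where the dissipation factor $X$ is independent of $\mathbf u$ and has density proportional to $X^{M-1}e^{-MX}$, with $M>0$.

*In this flow, let $St\to0$ and $w\to0$, with $t_1$ fixed and $St^C\le2a\le w$. Then, with $A=\sqrt{15M/8}$,*

$$\ln J=-\frac A{St}+O(St^{-2/3}),\qquad\ln K(w)=-\frac A{St}\Big[1+\frac{\pi^2+o(1)}{\Lambda^2}\Big].\tag{27}$$

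To prove this, condition on $X$ and rescale time. We recover the Gaussian problem with $\epsilon=St\sqrt X$, final time $t_1\sqrt X$, gravity $\mathbf g/X$ and the same settling distance.

Values $X<c/St$ are negligible for small $c$, by (9). Values $X>C/St$ are negligible for large $C$, since (12) bounds the conditional rates by a power of $X$. In between, $\epsilon$ is of order $St^{1/2}$ and the final time is at most $C/\epsilon$. There (9) and (10) apply with remainders $O(St^{-2/3})$, and $E\simeq\pi^2/4\Lambda^2$. Up to a power of $St$, the integral over $X$ is determined by the minimum of

$$MX+\frac{15}{32\,X\,St^2}\Big[1+\frac{2\pi^2+o(1)}{\Lambda^2}\Big].$$

This gives the second formula in (27). The first follows in the same way, with the bracket replaced by $1$.

The first formula in (27) has the form fitted by Falkovich and Pumir (2007). The second shows that the same constant $A$ cannot be used for sling collisions without an exponentially large error. In both (6) and (27), the collision exponent is the leading exponent of $J$ evaluated at the reduced Stokes number $St/(1+\pi^2/\Lambda^2)$. Table I compares these results with earlier ones.

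**Table I.** Small-$St$ results for time-correlated flows.

| Quantity | Earlier work | This work |
|---|---|---|
| Leading term of $\ln J$ | Optimal fluctuation of a prescribed gradient process (Meibohm et al 2023, 2024) | Proved for droplets moving in the flow, Eqs. (4), (27) |
| Next term of $\ln J$ | One-dimensional criterion (Bätge et al 2023); numerical threshold shift for non-smooth time correlations (Meibohm et al 2024) | Explicit coefficient for smooth flows, Eq. (4) |
| Sling collisions per event | Power-law estimate (Falkovich and Pumir 2007) | Exponentially small, Eqs. (6), (27) |
| Impact speeds | $\delta v\sim\eta St^{1/2}/\tau$; matching with undetermined coefficients (Gustavsson and Mehlig 2014) | Tail law (5); sharp bound (8) in any flow |

To conclude, we have determined the exponential dependence of the sling frequency and of the sling collision rate on the Stokes number, including the first correction to each. A caustic forms once the compression rate slightly exceeds $1/4\tau$. A ballistic collision requires the pair to overshoot before its separation has shrunk to $2a$, and this takes a stronger, much rarer strain. The estimate (1), with a power-law $N_{sling}$, agrees with (4) and (5) to their full accuracy only when $St\ln^2(2a)\to\infty$, which is far from the regime of cloud droplets.

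The rate laws are asymptotic, have logarithmic accuracy and concern model flows. They allow observation times up to $St^{-\mu}$ in the Gaussian case, but we have not treated $t_1\to\infty$ at fixed $St$. They do not give numerical values at $St\approx0.2$, where shifts of $\Lambda$ by terms of order one matter.

Inequality (8) holds in Navier–Stokes turbulence as well. It suggests that a parametrization of sling collisions in clouds should be based on a strain threshold that depends on the droplet radius, with a prefactor that remains to be found.
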